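\documentclass[11pt,letterpaper]{article}
\usepackage[linesnumbered,ruled]{algorithm2e}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newcommand{\E}{\mathbb{E}}
\newcommand{\dd}{\,\mathrm{d}}

\title{Nearly Tight Approximation for Maximum Coverage\\ with Group Budget Constraints}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Maximum coverage can be approximated within $1-e^{-1}-\epsilon$ under a matroid, a knapsack or a multiple knapsack constraint. We study maximum coverage with group budget constraints (MCG), in which the sets have costs and are partitioned into groups, every group has its own budget, and there may also be an overall budget. Chekuri and Kumar gave a $1/12$-approximation for MCG, and Farbstein and Levin improved it to $1/5$. We present a randomized $0.58$-approximation algorithm, whose ratio rises to $0.5838$ when there is no overall budget. We also prove that the ratio $0.592$ is NP-hard to achieve, even without an overall budget. In particular, the ratio $1-e^{-1}-\epsilon$ for the submodular multiple knapsack problem does not extend to the submodular generalized assignment problem unless P $=$ NP. This answers a question of Fairstein et al.
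\end{abstract}

\section{Introduction}

In \emph{maximum coverage with group budget constraints} (MCG), the input consists of a set of weighted points and a set $N$ of elements. Each element $u$ covers some of the points and has a cost $c(u)>0$. The elements are partitioned into groups $N_1,\ldots,N_m$ with budgets $B_1,\ldots,B_m$, and there is an overall budget $B$, possibly infinite. We must choose $S\subseteq N$ with $c(S)\le B$ and $c(S\cap N_j)\le B_j$ for all $j$, so as to maximize the weight of the covered points.

Chekuri and Kumar \cite{CK04} introduced this problem as the cost version of MCG and gave a $1/12$-approximation. Farbstein and Levin \cite{FL17} improved the ratio to $1/5$. Two special cases are well understood. One is a single group \cite{KMN99}, and the other is unit costs, where the constraint is a matroid \cite{CCPV11}. Both admit the ratio $1-e^{-1}\approx0.632$, which is optimal \cite{Feige98}.

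The ratio $1-e^{-1}-\epsilon$ is also attainable for a monotone submodular function and any number of knapsacks, provided that each element has the same cost in all of them \cite{FKNRS20}. Fairstein et al.~\cite{FKNRS20} asked whether this result extends to the \emph{submodular generalized assignment problem} (SGAP), where costs and profits may depend on the knapsack. MCG with $B=\infty$ is the special case of SGAP in which the objective is a coverage function and each element fits into only one knapsack.

To our knowledge, the literature has neither a ratio above $1/2$ nor a hardness result below $1-e^{-1}$ for MCG. We locate its approximability in a short interval strictly below $1-e^{-1}$. Throughout the paper,
\[
\alpha=1-e^{-1},\qquad \gamma=\frac{e-2}{e-1}-\ln\alpha\approx0.876698,\qquad \rho=1-e^{-\gamma}\approx0.583845 .
\]

\begin{theorem}\label{thm:alg}
MCG has a randomized polynomial-time algorithm with expected approximation ratio $0.58$. If $B=\infty$, the ratio can be made $\rho-\epsilon$ for any constant $\epsilon>0$.
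\end{theorem}

\begin{theorem}\label{thm:hard}
It is NP-hard to approximate MCG within $0.592$, even if $B=\infty$ and there are only two distinct costs. Hence the same ratio is NP-hard to achieve for SGAP.
\end{theorem}

The two bounds do not meet, so the exact threshold remains open. Our rounding, however, is almost optimal for the linear program that we use: no rounding can guarantee a $0.584$ fraction of its value.

\subsection{Technique Overview}

\subsubsection{The Algorithm}

We solve a linear program (LP) that gives each group a distribution over \emph{configurations}. A configuration lists a few elements explicitly, and the LP fills its residual budget with a fractional set of small elements. We round the groups independently. If a group contributes $z$ to the fractional coverage of a point, we want it to miss the point with probability at most $e^{-\gamma z}$. Such bounds multiply over the groups and give the ratio $1-e^{-\gamma}$.

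A simple example explains $\gamma$. Suppose that the LP spends the budget on small elements with probability $p$, and on one large element otherwise. Each large element must be chosen with about $\gamma$ times its LP value. This leaves probability $1-\gamma+\gamma p$ for the small elements. Even when they are used, independent sampling may cover a point only with probability $\alpha$. We therefore need $\alpha(1-\gamma+\gamma p)\ge1-e^{-\gamma p}$ for all $p\in[0,1]$, and our $\gamma$ is the largest number with this property.

In general the residual budgets take many values on many scales. We show that the same $\gamma$ still works. We sort the configurations by residual budget and sample one of them, with a fixed bias toward large residual budgets. Then we cut the residual budgets into thin layers. In each of its layers, the sampled configuration takes small elements from \emph{all} configurations that have this layer, and it spends the remaining room on its own small elements. The analysis reduces to a one-dimensional inequality (Lemma~\ref{lem:key}). The bias raises the expected cost by at most one percent, which lets us handle an overall budget as well.

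\subsubsection{The Hardness}

In our instances a group holds either one large element or many small ones. Its small elements form a private copy of Feige's hard instance \cite{Feige98}. In addition, every element carries a labeling of a few vertices of a label cover instance. A satisfying labeling decides which groups use their small elements, and it lets the chosen elements cover the private points of all other groups. If no good labeling exists, the chosen elements cannot tell which groups need this help. Much of it then goes to groups that already use their small elements.

\subsection{Related Work}

The algorithms of \cite{CK04,FL17} are greedy, and unlike ours they also apply when the sets are given implicitly by an oracle. For $B=\infty$, one can treat each group as a part of a partition matroid and run continuous greedy \cite{CCPV11} with an $\alpha$-approximation for each group. This standard approach gives about $1-e^{-\alpha}\approx0.468$. Guo et al.~\cite{GLX19} use LP rounding for the version with one set per group. Sch\"afer and Zweers \cite{SZ20} study coverage over clusters of knapsacks.

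We use several known ideas. Enumerating the most valuable elements is standard for knapsack constraints \cite{KMN99,Sviridenko04}. Kulik et al.~\cite{KST13} combine it with independent rounding of the small elements. Independent rounding of a configuration LP was used for assignment problems by Fleischer et al.~\cite{FGMS11}. Our reduction builds on the partition systems of Feige \cite{Feige98}.

\subsection{Organization}

Section~\ref{sec:pre} introduces the LP. Section~\ref{sec:group} presents the rounding and treats the case $B=\infty$. Section~\ref{sec:general} adds the overall budget. Section~\ref{sec:hard} proves Theorem~\ref{thm:hard}, and Section~\ref{sec:con} concludes. The integrality gap is bounded in the appendix.

\section{Preliminaries}\label{sec:pre}

Let $w_p\ge0$ be the weight of point $p$, let $f(S)$ be the weight covered by $S$, and let $OPT$ be an optimal solution. For a vector $y$ indexed by elements, write $c(y)=\sum_uc(u)y(u)$. Write $a_+=\max\{a,0\}$. Fix a small constant $\delta\le1/4$ such that $1/\delta$ is an integer, and let $\ell=\delta^{-5}$.

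Order $OPT$ arbitrarily. The \emph{share} $\chi(u)$ of $u\in OPT$ is the weight of the points that $u$ is the first to cover. Then $\chi(OPT)=f(OPT)$, and $f(S)\ge\chi(S)$ for all $S\subseteq OPT$.

\begin{lemma}\label{lem:structure}
Let $O\subseteq OPT$ and $c(O)\le b$. There are disjoint sets $L,T\subseteq O$ such that $|L|\le\ell$, every $u\in T$ has $c(u)\le\delta^4(b-c(L))$, and $\chi(L\cup T)\ge(1-\delta)\chi(O)$.
\end{lemma}

\begin{proof}
If $|O|\le\ell$, take $L=O$. Otherwise let $L$ consist of the $\ell$ elements with the largest shares. At most $\delta^{-4}$ elements of $O\setminus L$ cost more than $\delta^4(b-c(L))$, and each has share at most $\chi(O)/\ell$. Let $T$ consist of the other elements of $O\setminus L$.
\end{proof}

\subsection{The Linear Program}

A \emph{configuration} of group $j$ is a set $L\subseteq N_j$ with $|L|\le\ell$ and $c(L)\le B_j$. Let $\mathcal L_j$ be the family of these sets; each group has its own empty configuration. For $L\in\mathcal L_j$, put $b_L=B_j-c(L)$ and $N_L=\{u\in N_j: c(u)\le\delta^4b_L\}$. The LP has nonnegative variables $x_L$, $y_{L,u}$ (for $u\in N_L$), $z_{L,p}$ and $z_p$. It maximizes $\sum_pw_pz_p$ subject to
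\begin{align*}
&\textstyle\sum_{L\in\mathcal L_j}x_L=1 &&\text{for all }j,\\
&\textstyle\sum_{u}c(u)y_{L,u}\le b_Lx_L,\quad y_{L,u}\le x_L,\quad z_{L,p}\le x_L &&\text{for all }L,u,p,\\
&\textstyle z_{L,p}\le\sum_{u\text{ covers }p}y_{L,u} &&\text{if $L$ does not cover $p$},\\
&\textstyle z_p\le1,\quad z_p\le\sum_Lz_{L,p} &&\text{for all }p,\\
&\textstyle\sum_jK_j\le B,
\end{align*}
where $K_j=\sum_{L\in\mathcal L_j}\bigl(c(L)x_L+\sum_uc(u)y_{L,u}\bigr)$ is the fractional cost of group $j$.

The LP has polynomial size. Applying Lemma~\ref{lem:structure} to each $OPT\cap N_j$ with $b=B_j$ gives an integral solution of value at least $(1-\delta)f(OPT)$.

\section{The Case without an Overall Budget}\label{sec:group}

In this section we round one group of a feasible LP solution, and then combine the groups. The rounding uses two functions on $[0,\gamma]$ that do not depend on the instance:
\[
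d(s)=\max\{1,e^{-s}/\alpha\},\qquad \theta(\sigma)=\min\{1-\sigma,\ 1.52(\gamma-\sigma)\}.
\]
The first term in $\theta$ would suffice here; the second saves cost in Section~\ref{sec:general}. The function $d$ equals $1$ from $s_0=-\ln\alpha\approx0.458675$ on. The second term in $\theta$ is the smaller one from $\bar\sigma=(1.52\gamma-1)/0.52\approx0.63958$ on. Define also
\[
M(\sigma)=\int_0^\sigma d(s)\dd s,\qquad g(\sigma)=\alpha e^{\sigma}(1-M(\sigma)).
\]

\begin{lemma}\label{lem:functions}
We have $M(\gamma)=1$. On $[0,\gamma]$, the function $g$ is nonnegative and nonincreasing, and $g(\sigma)\le1-e^{-\theta(\sigma)}$.
\end{lemma}

\begin{proof}
For $\sigma\le s_0$, we have $M(\sigma)=(1-e^{-\sigma})/\alpha$ and $g(\sigma)=1-e^{\sigma-1}$. In particular $M(s_0)=1/(e-1)$. For $\sigma\ge s_0$, it follows that $M(\sigma)=1-\gamma+\sigma$ and $g(\sigma)=\alpha e^\sigma(\gamma-\sigma)$. This proves all claims but the last.

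The bound $M(\sigma)\ge(1-e^{-\sigma})/\alpha$ holds everywhere, so $g(\sigma)\le1-e^{-(1-\sigma)}$. For $\sigma\ge\bar\sigma$, put $t=\gamma-\sigma$. Since $\alpha e^\gamma<1.52$ and $1-e^{-a}\ge ae^{-a/2}$ for $a\ge0$,
\[
g(\sigma)=\alpha e^\gamma te^{-t}\le1.52\,te^{-0.76t}\le1-e^{-1.52t}.\qedhere
\]
\end{proof}

\subsection{Rounding a Single Group}

Fix a group $j$. Sort its configurations with $x_L>0$ by nonincreasing $b_L$. In this order, assign them consecutive half-open subintervals of $[0,\gamma)$ of lengths $\gamma x_L$. If $s$ lies in the interval of $L$, write $L_s=L$, $b_s=b_L$ and $y_s(u)=y_{L,u}/x_L$, with $y_s(u)=0$ outside $N_L$. Thus $c(y_s)\le b_s$.

For a \emph{layer} $\beta\ge0$, let $\sigma(\beta)$ be the length of $\{s:b_s>\beta\}$. By the sorting,
\begin{equation}\label{eq:layer}
\beta<b_s\iff s<\sigma(\beta).
\end{equation}
We spread $y_s$ over the layers below $b_s$, leaving the lowest ones empty:
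\[
\hat y_{s,\beta}=\begin{cases}(1-\delta)\,y_s/b_s&\text{if }\delta b_s\le\beta<b_s,\\0&\text{otherwise.}\end{cases}
\]
For $v\in[0,\gamma)$, define the vector
\begin{equation}\label{eq:lambda}
\lambda_v=\int_0^{b_v}\left(\int_0^{\sigma(\beta)}\hat y_{s,\beta}\dd s+\theta(\sigma(\beta))\,\hat y_{v,\beta}\right)\dd\beta .
\end{equation}
The integrands are step functions, so $\lambda_v$ is a sum of polynomially many terms. The procedure is given as Algorithm~\ref{alg:round}. Real numbers can be computed to exponentially small error, which we ignore.

\begin{algorithm}[ht]
\KwIn{a feasible LP solution and a group $j$.}
Draw $v\in[0,\gamma)$ with density $d$.\\
Put each $u\in N_j$ into $R$ independently with probability $1-e^{-\lambda_v(u)}$.\\
\Return $S_j=L_v\cup R$ if $c(R)\le b_v$, and $S_j=L_v$ otherwise.
\caption{\textsc{Round}}\label{alg:round}
\end{algorithm}

The sampled configuration loses the layers above its residual budget, and it gains the second term of \eqref{eq:lambda}. The next lemma will show that the gain makes up for the loss.

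\begin{lemma}\label{lem:key}
Let $0<\sigma_1<\dots<\sigma_r\le\gamma$. Let $\mu_1,\ldots,\mu_r$ be nonnegative step functions such that $\mu_i$ vanishes outside $[0,\sigma_i)$ and $\sum_i\mu_i(s)\le1$ for all $s$. Put $D(v)=\sum_{i:\sigma_i\le v}\int\mu_i$. Then
\[
\int_0^\gamma d(v)\bigl(e^{D(v)}-1\bigr)\dd v\le\sum_{i=1}^rg(\sigma_i)\int_0^\gamma d(s)e^{D(s)}\mu_i(s)\dd s .
\]
\end{lemma}

\begin{proof}
Let $D_i=D(\sigma_i)$ and $D_0=0$. Define
\[
P_i=e^{-\sigma_i}\bigl(e^{D_i}-e^{D_{i-1}}\bigr),\qquad Q_i=\int_0^\gamma e^{D(s)-s}\mu_i(s)\dd s .
\]
The left side equals $\sum_i(e^{D_i}-e^{D_{i-1}})(1-M(\sigma_i))=\alpha^{-1}\sum_ig(\sigma_i)P_i$. Since $d(s)\ge e^{-s}/\alpha$, the right side is at least $\alpha^{-1}\sum_ig(\sigma_i)Q_i$. As $g$ is nonnegative and nonincreasing, it suffices to prove $\sum_{i\le k}P_i\le\sum_{i\le k}Q_i$ for each $k$.

The function $e^{D(s)-s}$ starts at $1$ and jumps by $P_i$ at $\sigma_i$. Between jumps, its derivative is $-e^{D(s)-s}$. Hence
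\[
\sum_{i\le k}P_i=e^{D_k-\sigma_k}-1+\int_0^{\sigma_k}e^{D(s)-s}\dd s .
\]
Let $\nu=\sum_{i\le k}\mu_i$ and $A(s)=\int_0^s\nu$. Because $\mu_i$ is supported below $\sigma_i$, we have $D(s)\le A(s)$ for $s\le\sigma_k$, and $A(\sigma_k)=D_k$. Using $\nu\le1$,
\begin{align*}
\sum_{i\le k}(P_i-Q_i)&=e^{D_k-\sigma_k}-1+\int_0^{\sigma_k}e^{D(s)-s}(1-\nu(s))\dd s\\
&\le e^{D_k-\sigma_k}-1+\int_0^{\sigma_k}e^{A(s)-s}(1-\nu(s))\dd s=0 .
\end{align*}
The last equality holds because the integrand is the derivative of $-e^{A(s)-s}$.
\end{proof}

\begin{lemma}\label{lem:miss}
For every point $p$, the set $L_v\cup R$ misses $p$ with probability at most
\[
\exp\Bigl(-(1-\delta)^2\gamma\sum\nolimits_{L\in\mathcal L_j}z_{L,p}\Bigr).
\]
\end{lemma}

\begin{proof}
Let $C$ be the set of $s$ such that $L_s$ covers $p$, and let $|C|$ be its length. Put $a_s=0$ for $s\in C$, and $a_s=\min\{1,\sum_{u\text{ covers }p}y_s(u)\}$ otherwise. Let $\mu(s,\beta)=(1-\delta)a_s/b_s$ if $\delta b_s\le\beta<b_s$, and let it be $0$ otherwise. Then $\sum_{u\text{ covers }p}\hat y_{s,\beta}(u)\ge\mu(s,\beta)$.

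Let $\sigma_1<\dots<\sigma_r$ be the positive values of $\sigma(\cdot)$, and define
\[
\mu_i(s)=\int_{\{\beta:\,\sigma(\beta)=\sigma_i\}}\mu(s,\beta)\dd\beta .
\]
By \eqref{eq:layer}, $\mu_i$ vanishes outside $[0,\sigma_i)$. Moreover $\sum_i\mu_i(s)=(1-\delta)^2a_s\le1$, so Lemma~\ref{lem:key} applies. Let $D$ be as in that lemma, and let $Z=\sum_i\int\mu_i$. By \eqref{eq:layer} and \eqref{eq:lambda},
\[
\sum_{u\text{ covers }p}\lambda_v(u)\ge Z-D(v)+\sum_i\theta(\sigma_i)\mu_i(v).
\]
Convexity of the exponential and Lemma~\ref{lem:functions} give
\[
e^{-\sum_i\theta(\sigma_i)\mu_i(v)}\le1-\sum_i\bigl(1-e^{-\theta(\sigma_i)}\bigr)\mu_i(v)\le1-\sum_ig(\sigma_i)\mu_i(v).
\]
Therefore $p$ is missed with probability at most
\[
e^{-Z}\int_{[0,\gamma)\setminus C}d(v)e^{D(v)}\Bigl(1-\sum_ig(\sigma_i)\mu_i(v)\Bigr)\dd v .
\]
Over all of $[0,\gamma)$, this integral is at most $1$, by Lemma~\ref{lem:key} and $M(\gamma)=1$. On $C$, every $\mu_i$ vanishes and the integrand is at least $1$. So the probability is at most $e^{-Z}(1-|C|)\le e^{-Z-|C|}$. Finally, the LP constraints on $z_{L,p}$ give $Z+|C|\ge(1-\delta)^2\gamma\sum_{L\in\mathcal L_j}z_{L,p}$.
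\end{proof}

We next account for the last line of Algorithm~\ref{alg:round}.

\begin{lemma}\label{lem:round}
Algorithm~\ref{alg:round} returns a set $S_j$ with $c(S_j)\le B_j$. For every point $p$,
\[
\Pr[S_j\text{ covers }p]\ge(1-2\delta)\Bigl(1-\exp\Bigl(-(1-\delta)^2\gamma\sum\nolimits_{L\in\mathcal L_j}z_{L,p}\Bigr)\Bigr).
\]
\end{lemma}

\begin{proof}
Feasibility is immediate. Fix $v$ such that $b_v>0$ and $L_v$ does not cover $p$, since otherwise the last line does not affect $p$. We have $c(\hat y_{s,\beta})\le1-\delta$ and $\sigma+\theta(\sigma)\le1$, so $c(\lambda_v)\le(1-\delta)b_v$. If $\lambda_v(u)>0$, then $y_s(u)>0$ for some $s$ with $\delta b_s<b_v$. Hence $c(u)\le\delta^4b_s\le\delta^3b_v$.

Order the elements, and condition on $u$ being the first element of $R$ that covers $p$. This only excludes some other elements from $R$. Thus $c(R\setminus\{u\})$ has mean at most $(1-\delta)b_v$ and variance at most $\delta^3b_v^2$. By Chebyshev's inequality, $c(R)>b_v$ has conditional probability at most
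\begin{equation}\label{eq:cheb}
\frac{\delta^3}{(\delta-\delta^3)^2}\le2\delta .
\end{equation}
The claim now follows from Lemma~\ref{lem:miss}.
\end{proof}

\subsection{Combining the Groups}

\begin{theorem}\label{thm:nobudget}
If $B=\infty$, solving the LP and running Algorithm~\ref{alg:round} independently on every group gives a feasible solution of expected value at least $(\rho-O(\delta))f(OPT)$.
\end{theorem}

\begin{proof}
For $a_j\in[0,1]$, the function $t\mapsto1-\prod_j(1-ta_j)$ is concave on $[0,1]$ and vanishes at $0$. By Lemma~\ref{lem:round}, point $p$ is therefore covered with probability at least
\[
(1-2\delta)\bigl(1-e^{-(1-\delta)^2\gamma z_p}\bigr)\ge(1-2\delta)(1-\delta)^2\rho\,z_p .
\]
The inequality uses $z_p\le1$ and the concavity of $1-e^{-t}$. Multiply by $w_p$ and sum over the points.
\end{proof}

\section{The General Case}\label{sec:general}

We now assume $B<\infty$. We first bound the expected cost of the rounding. Then we make all group budgets small, so that the total cost is concentrated.

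\subsection{The Expected Cost}

\begin{lemma}\label{lem:cost}
The output of Algorithm~\ref{alg:round} satisfies $\E[c(S_j)]\le1.01K_j$.
\end{lemma}

\begin{proof}
For $0\le s\le\sigma\le\gamma$, let $\phi(s,\sigma)=\gamma\bigl(M(\sigma)+d(s)\theta(\sigma)\bigr)$. Note that $K_j=\gamma^{-1}\int_0^\gamma(c(L_s)+c(y_s))\dd s$. Since $c(L_s)=B_j-b_s$, equivalence \eqref{eq:layer} gives
\[
\gamma\,\E[c(L_v)]=\int_0^\gamma c(L_s)\dd s-\int_0^\infty\bigl(\gamma M(\sigma(\beta))-\sigma(\beta)\bigr)\dd\beta .
\]
Since $\E[c(R)]\le\E[c(\lambda_v)]$ and $c(\hat y_{s,\beta})\le1$, we also have
\begin{align*}
\gamma\,\E[c(R)]&\le\int_0^\infty\!\!\int_0^{\sigma(\beta)}\phi(s,\sigma(\beta))\,c(\hat y_{s,\beta})\dd s\dd\beta\\
&\le1.01\int_0^\gamma c(y_s)\dd s+\int_0^\infty\!\!\int_0^{\sigma(\beta)}\bigl(\phi(s,\sigma(\beta))-1.01\bigr)_+\dd s\dd\beta .
\end{align*}
It therefore suffices to show, for all $\sigma\in(0,\gamma]$, that
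\begin{equation}\label{eq:star}
\int_0^\sigma(\phi(s,\sigma)-1.01)_+\dd s\le\gamma M(\sigma)-\sigma .
\end{equation}

\textbf{Case 1:} $\sigma\le\bar\sigma$. Here $\theta(\sigma)=1-\sigma$, so $\int_0^\sigma\phi(s,\sigma)\dd s=\gamma M(\sigma)$. Thus \eqref{eq:star} says that the average of $\min\{\phi(s,\sigma),1.01\}$ over $s\in[0,\sigma]$ is at least $1$. The function $\phi$ is nonincreasing in $s$. It is also nonincreasing in $\sigma$, as its derivative in $\sigma$ is $\gamma(d(\sigma)-d(s))\le0$. So the average is smallest at $\sigma=\bar\sigma$, where
\[
\phi(s,\bar\sigma)=\gamma(2-\gamma)+\gamma(1-\bar\sigma)(d(s)-1)\ge0.9847+0.315\,(s_0-s)_+ .
\]
The last expression is at least $1.01$ for $s\le0.375$, and at least $1$ for $s\le0.409$. The claim follows from $0.375\cdot0.01>(0.64-0.409)\cdot0.0153$.

\textbf{Case 2:} $\sigma\ge\bar\sigma$. For $s\ge s_0$, we have $\phi(s,\sigma)\le\gamma(2-\gamma)<1$. So the integral in \eqref{eq:star} may be taken over $[0,s_0]$. On $[\bar\sigma,\gamma]$, both $M$ and $\theta$ are affine. Hence the left side of \eqref{eq:star} is convex in $\sigma$ and the right side is affine. The inequality holds at $\bar\sigma$ by Case 1, and both sides vanish at $\gamma$.
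\end{proof}

\subsection{The Final Algorithm}

For a feasible set $E$, we build an instance $I_E$ in two steps.
\begin{enumerate}
\item Delete $E$ and the points it covers, and subtract the costs of $E$ from the budgets. Let $B'=B-c(E)$. Delete all elements of cost above $\delta^4B'$, and cap every group budget at $B'$.
\item Replace every group whose current budget $b$ exceeds $\delta^3B'$ by $k=\lceil b/(\delta^3B')\rceil$ groups. Each has budget $b/k$ and contains a copy of every element of the old group.
\end{enumerate}
All group budgets in $I_E$ are at most $\delta^3B'$. Identifying copies and adding $E$ turns a feasible solution of $I_E$ into a feasible solution of the original instance.

\begin{lemma}\label{lem:reduce}
There is a feasible set $E$ with $|E|\le\ell$ such that $f(E)$ plus the optimal value of $I_E$ is at least $(1-3\delta)f(OPT)$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:structure} to $OPT$ with $b=B$, and take $E=L$. The first step then loses at most $\delta f(OPT)$.

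Now take an optimal solution of the instance after the first step, together with its shares. In a group that is split, sort the chosen elements by nonincreasing share per unit cost. Fill the new groups one after another, moving on when the next element does not fit. Each new budget is at least $\delta^3B'/2$, and each element costs at most $\delta^4B'$. If some element is left over, every new group is thus filled to at least a $1-2\delta$ fraction. So the packed prefix has at least a $1-2\delta$ fraction of the cost, and hence of the share.
\end{proof}

\begin{algorithm}[ht]
\KwIn{an MCG instance with $B<\infty$ and a constant $\delta$.}
Let $\kappa=(1-\delta)/1.01$.\\
\ForEach{feasible set $E$ with $|E|\le\ell$}{
Solve the LP of $I_E$.\\
Multiply all variables by $\kappa$, and add $1-\kappa$ to $x_\emptyset$ in every group.\\
Run \textsc{Round} independently on every group, and let $S=\bigcup_jS_j$.\\
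Record $E\cup S$ if $c(S)\le B'$, and record $E$ otherwise.
}
\Return the best recorded solution.
\caption{The Final Algorithm for MCG}\label{alg:final}
\end{algorithm}

\begin{theorem}\label{thm:general}
Algorithm~\ref{alg:final} runs in polynomial time and has expected approximation ratio at least $1-e^{-\gamma/1.01}-O(\delta)$.
\end{theorem}

\begin{proof}
There are polynomially many sets $E$, and each $I_E$ has polynomial size. Consider the set $E$ of Lemma~\ref{lem:reduce}. The scaled LP solution is feasible, and Lemma~\ref{lem:cost} gives $\E[c(S)]\le(1-\delta)B'$.

Fix a point $p$, and let $z$ refer to the LP solution before scaling. Choose numbers $0\le t_j\le\sum_{L\in\mathcal L_j}z_{L,p}$ with $\sum_jt_j=z_p$. Put $\gamma'=(1-\delta)^2\kappa\gamma$. By Lemma~\ref{lem:round}, using an extra independent coin for each group, we can define independent events $A_j$ such that $A_j$ implies that $S_j$ covers $p$, and
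\[
\Pr[A_j]=(1-2\delta)\bigl(1-e^{-\gamma't_j}\bigr)\le t_j .
\]
As in Theorem~\ref{thm:nobudget}, $\Pr[\bigcup_jA_j]\ge(1-2\delta)(1-e^{-\gamma'})z_p$.

Every group costs at most $\delta^3B'$. The total cost of the groups other than $j$ is independent of $A_j$, has mean at most $(1-\delta)B'$, and has variance at most $\delta^3B'^2$. As in \eqref{eq:cheb}, $\Pr[c(S)>B'\mid A_j]\le2\delta$. So the recorded solution covers $p$ with probability at least
\[
\Pr\Bigl[\bigcup_jA_j\Bigr]-2\delta\sum_j\Pr[A_j]\ge\bigl(1-e^{-\gamma'}-4\delta\bigr)z_p .
\]
Multiply by $w_p$, sum over the points, and apply Lemma~\ref{lem:reduce}.
\end{proof}

Since $1-e^{-\gamma/1.01}>0.5802$, Theorems~\ref{thm:nobudget} and~\ref{thm:general} imply Theorem~\ref{thm:alg}.

\section{The Hardness Result}\label{sec:hard}

We use two known reductions, applied to the same 3SAT formula.

\begin{lemma}[\cite{ALMSS98,Raz98}]\label{lem:lc}
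For every constant $\eta>0$, there is a polynomial-time reduction from 3SAT to label cover with the following properties. It outputs a biregular bipartite graph with sides $U,V$, alphabets $\Sigma,\Gamma$ of constant size, and a map $\pi_{uv}:\Sigma\to\Gamma$ for each edge. A labeling satisfies $uv$ if $\pi_{uv}$ sends the label of $u$ to the label of $v$. If the formula is satisfiable, some labeling satisfies all edges. Otherwise, no labeling satisfies more than an $\eta$ fraction of them.
\end{lemma}

\begin{lemma}[\cite{Feige98}]\label{lem:feige}
For every constant $\eta>0$, there is a polynomial-time reduction from 3SAT that outputs a set $X$, a family $\mathcal S$ of subsets of $X$, and an integer $k$. If the formula is satisfiable, some $k$ members of $\mathcal S$ cover $X$. Otherwise, any $k$ members cover at most $(\alpha+\eta)|X|$ points.
\end{lemma}

\subsection{The Construction}

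Fix the constants
\[
\epsilon=10^{-5},\qquad h=1/\epsilon+1,\qquad K=3h/\epsilon,\qquad t=K^2/\epsilon^2,\qquad\eta=\epsilon^2/(hK)^2 .
\]

\paragraph{Groups.}
For each $v\in V$ and each map $\xi:\Gamma\to\{1,\ldots,5\}$, create $|U|^t$ groups of budget $1$. Their total number is $m=m_0|U|^t$, where $m_0=|V|5^{|\Gamma|}$. There is no overall budget.

\paragraph{Elements.}
Create two disjoint \emph{pools} of \emph{slots},
\[
A_1=U^t\times\{1,\ldots,2m_0/5\},\qquad A_2=U^t\times\{1,\ldots,3km_0/5\}.
\]
Their sizes are $2m/5$ and $3km/5$. Write $a_i\in U$ for the $i$-th coordinate of slot $a$. A \emph{token} is a pair $(a,\psi)$ of a slot $a$ and a tuple $\psi\in\Sigma^t$. Every group contains
\begin{itemize}
\item a \emph{large} element of cost $1$ for each token with slot in $A_1$, and
\item a \emph{small} element of cost $1/k$ for each pair of a set in $\mathcal S$ and a token with slot in $A_2$.
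\end{itemize}

\paragraph{Points.}
A \emph{probe} at $v\in V$ from a given pool is a random pair $(a,i)$, drawn as follows. Choose a position $i\le t$ and a neighbor $u$ of $v$ uniformly. Then choose a uniform slot $a$ of the pool subject to $a_i=u$. At this probe, a token $(a,\psi)$ \emph{shows} the label $\pi_{uv}(\psi_i)$. Tokens of other slots show nothing. If $v$ is uniform, then $a$ is uniform in its pool, by biregularity.

The points are the outcomes of the following experiment, weighted by their probabilities.
\begin{enumerate}
\item Choose a uniform group $G$, with vertex $v$ and map $\xi$, and a uniform $x\in X$.
\item Choose type I with probability $0.16$ and type II with probability $0.84$.
\item Draw $h$ independent probes at $v$. For type I, they use $A_1$. For type II, each uses $A_1$ with probability $3/4$ and $A_2$ otherwise.
\item Choose a uniform map $\iota:\Gamma\to\{1,\ldots,h\}$.
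\end{enumerate}
A label $r\in\Gamma$ is \emph{open} if the type is I or $\xi(r)\ge4$. An element covers the point if at least one of the following holds.
\begin{itemize}
\item[(a)] Its token shows an open label $r$ at probe number $\iota(r)$.
\item[(b)] The type is II, and it is a small element of $G$ whose set contains $x$.
\end{itemize}
The instance has polynomial size and total weight $1$.

\subsection{The Analysis}

\begin{lemma}\label{lem:yes}
If the formula is satisfiable, some feasible solution covers all points.
\end{lemma}

\begin{proof}
Fix a satisfying labeling, and let $r_v$ be the label of $v$. For each slot, consider the token that lists the labels of its $t$ vertices. Exactly $2m/5$ groups have $\xi(r_v)\ge4$. Give each of them one large element, so that all of these tokens in $A_1$ are used. Give each of the other $3m/5$ groups $k$ small elements whose sets cover $X$, so that all of these tokens in $A_2$ are used.

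Every probe at $v$ now has a chosen token showing $r_v$. If $r_v$ is open, the point is covered by (a). Otherwise the type is II and $G$ holds a cover of $X$, so the point is covered by (b).
\end{proof}

From now on, assume that the formula is unsatisfiable, and fix a feasible solution. Let $z$ be the fraction of groups in which no large element is chosen. Only these groups hold small elements, at most $k$ each. Let $n(a)$ be the number of distinct chosen tokens with slot $a$. The average of $n(a)$ is at most $\tau_1=5(1-z)/2$ on $A_1$, and at most $\tau_2=5z/3$ on $A_2$.

For type I, put $\tau=\tau_1$ and $q=1$. For type II, put $\tau=(3\tau_1+\tau_2)/4$ and $q=2/5$. In both cases $\tau\le5/2$, and given $v$, the labels are open independently with probability $q$. The next lemma says that almost no group receives unusually much help from the tokens.

\begin{lemma}\label{lem:tokens}
Condition on either type. Let $Q(G)$ be the probability, given $G$, that no chosen element satisfies (a). Then $\E_G\bigl[(e^{-q\tau}-Q(G))_+\bigr]\le5\epsilon$.
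\end{lemma}

\begin{proof}
Call a slot \emph{light} if $n(a)\le K$. Let $\omega_v(r)$ be the probability that a probe at $v$ of the given type has a light slot and some chosen token shows $r$ there. Clearly $\|\omega_v\|_1\le K$. We first prove
\begin{equation}\label{eq:two}
\E_v\|\omega_v\|_2^2\le K^2\eta\qquad\text{and}\qquad\E_v\bigl[(\|\omega_v\|_1-\tau)_+\bigr]\le\epsilon .
\end{equation}

For the first bound, consider a random labeling. Give $v$ each label $r$ with probability at least $\omega_v(r)/K$. Independently, for each $u$, draw a pool, a position $i$ and a slot $a$ with $a_i=u$ as in a probe. If $1\le n(a)\le K$, take a uniform chosen token $(a,\psi)$ and give $u$ the label $\psi_i$. Otherwise label $u$ arbitrarily. The label of a random neighbor of $v$ projects to $r$ with probability at least $\omega_v(r)/K$. So the expected fraction of satisfied edges is at least $\E_v\|\omega_v\|_2^2/K^2$. By Lemma~\ref{lem:lc}, this is at most $\eta$.

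For the second bound, let $n'(a)=n(a)$ for light slots and $n'(a)=0$ otherwise. Then $\|\omega_v\|_1$ is at most the mean of $n'$ at a probe at $v$. Fix a pool, let $a$ be uniform in it, and put $\Delta_i(u)=\E[n'(a)\mid a_i=u]-\E[n'(a)]$. The coordinates of $a$ are independent, so
\[
\sum_{i=1}^t\E_u[\Delta_i(u)^2]\le\mathrm{Var}[n'(a)]\le K^2 .
\]
The mean of $n'$ at a probe at $v$ from this pool is $\E[n'(a)]$ plus the average of $\Delta_i(u)$ over the positions $i$ and the neighbors $u$ of $v$. By Jensen's inequality and biregularity, this average has second moment at most $K^2/t=\epsilon^2$ over $v$. Averaging over the pools proves \eqref{eq:two}.

Call the $h$ probes \emph{bad} if one of their slots is not light, or if chosen tokens show a common label at two of them. Let $\beta_v$ be the probability of this event given $v$. By Markov's inequality and \eqref{eq:two},
\[
\E_v[\beta_v]\le h\tau/K+h^2K^2\eta\le2\epsilon .
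\]

Now fix $G$, and let $W=\sum_{r\text{ open}}\omega_v(r)$. Let $Y$ be the number of pairs of a probe with a light slot and an open label shown there by a chosen token. Then $\E[Y]=hW$. If the probes are not bad, these $Y$ labels are distinct. In that case no chosen element satisfies (a) with probability exactly $(1-1/h)^Y$ over $\iota$. By Jensen's inequality,
\[
Q(G)\ge(1-1/h)^{hW}-\beta_v\ge e^{-(1+\epsilon)W}-\beta_v\ge e^{-W}-\epsilon-\beta_v .
\]
Given $v$, the variable $W$ has mean $q\|\omega_v\|_1$ and variance at most $\|\omega_v\|_2^2$. So \eqref{eq:two} gives $\E[(W-q\tau)_+]\le\epsilon+K\sqrt\eta\le2\epsilon$. The lemma follows, since $e^{-q\tau}-e^{-W}\le(W-q\tau)_+$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
For type II, we have $q\tau=3/4-7z/12$. Given $G$, coverage by (a) and coverage by (b) are independent. By Lemma~\ref{lem:feige}, the latter has probability at most $\alpha+\eta$, and it is impossible if $G$ holds a large element. By Lemma~\ref{lem:tokens}, the uncovered weight is therefore at least $H(z)-6\epsilon$, where
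\[
H(z)=0.16\,e^{-5(1-z)/2}+0.84\,(1-\alpha z)\,e^{-3/4+7z/12}.
\]

We claim that $H>0.4081$ on $[0,1]$. We have
\[
e^{-7z/12}H''(z)=e^{-5/2+23z/12}-0.84\,e^{-3/4}\Bigl(\tfrac76\alpha-\tfrac{49}{144}(1-\alpha z)\Bigr).
\]
The right side is convex, negative at $0$ and positive at $0.655$. So there is $z_1<0.655$ such that $H$ is concave on $[0,z_1]$ and convex on $[z_1,1]$. Direct evaluation gives
\[
H(0)>0.4099,\qquad H(0.655)>0.4082,\qquad|H'(0.655)|<0.0001 .
\]
The tangent at $0.655$ proves the claim on $[z_1,1]$. On $[0,z_1]$ the minimum is attained at an endpoint, so the claim holds there too.

Hence every feasible solution covers weight less than $0.592$. Together with Lemma~\ref{lem:yes}, this proves the theorem.
\end{proof}

\section{Conclusion}\label{sec:con}

We gave a $0.58$-approximation for MCG and a $0.5838$-approximation when there is no overall budget, and we showed that $0.592$ is NP-hard to achieve. Giving each group its own knapsack thus makes coverage strictly harder than it is under a partition matroid or a multiple knapsack constraint.

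Two questions remain. The first is the exact threshold. By the appendix, reaching $0.584$ requires a stronger relaxation than ours. The second is whether $\rho$ is achievable for every monotone submodular function. Our analysis treats the points one at a time and does not cover that case.

\appendix
\section{The Integrality Gap}

We show that the ratio in Theorem~\ref{thm:nobudget} is within $0.0002$ of the best possible for our LP.

\begin{theorem}
For every fixed $\delta$, there is an instance with $B=\infty$ whose LP value is $1$ and whose optimal value is below $0.584$.
\end{theorem}

\begin{proof}
Let $n\ge\delta^{-4}$ be large. There are $n$ groups of budget $1$. Each has $n$ large elements of cost $1$ and $n^2$ small elements of cost $1/n$. We describe a point by the set of elements that cover it. Weight $1/2$ is spread uniformly over all sets of $2n$ large elements. The other $1/2$ is spread uniformly over all sets consisting of $n$ small elements from each of two distinct groups.

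In every group, set $x_{\{u\}}=1/(2n)$ for large $u$, $x_\emptyset=1/2$, and $y_{\emptyset,u}=1/(2n)$ for small $u$. This is feasible and allows $z_p=1$ for every point.

Consider an integral solution in which a fraction $z$ of the groups hold no large element. It misses a random point of the first kind with probability $e^{-2(1-z)}-o(1)$. It misses a random point of the second kind with probability at least $(1-\alpha z)^2-o(1)$. Both error terms are uniform in $z$. Let
\[
H_0(z)=\tfrac12e^{-2(1-z)}+\tfrac12(1-\alpha z)^2 .
\]
We have $H_0''\ge\alpha^2$, $H_0(0.555)>0.41604$ and $|H_0'(0.555)|<0.001$. Hence
\[
H_0\ge0.41604-\frac{0.001^2}{2\alpha^2}>0.41603
\]
on $[0,1]$, and the theorem follows for large $n$.
\end{proof}

\end{document}
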